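\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\op}[1]{\textup{\texttt{#1}}}
\newcommand{\seq}{\mathcal{S}}
\newcommand{\del}{\mathcal{D}}
\newcommand{\rem}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mold}{M^{\mathrm{old}}}
\newcommand{\Mnew}{M^{\mathrm{new}}}

\title{Retroactive Heaps: Observing the Past Is Harder Than Changing It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retroactive heap (priority queue) lets its user edit the history of its insertions and deletions. If only the final state is observed, $m$ operations can be handled in $\Oh(\log m)$ time each. Whether this remains possible when the minimum can be observed at any past time has been open since retroactive data structures were introduced in 2004. The best known bounds are roughly $\log^2 m$.

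We show that it is not possible. Every fully retroactive heap with polylogarithmic update time has query time $\Omega(\log^{3/2} m/(\log\log m)^2)$. The bound is unconditional, holds in the cell-probe model, and allows both amortization and Las Vegas randomization.

Like the sync heap of Berendsohn, Gorbachev, and Kozma, a retroactive heap separates silent deletions from observations. A run of silent deletions moves the rank that a later observation selects. Placed retroactively at the start of the history, one run moves the ranks of all observations at once. This lets us encode two-dimensional counting in queries that have only one parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

A data structure is \emph{retroactive} if its user may rewrite its history~\cite{DIL07}. Heaps are a central example, since a single change in the past can alter the outcome of every later deletion. A retroactive heap maintains a \emph{timeline}, that is, a sequence of \op{insert} and \op{delete-min} operations with distinct time stamps. An \emph{update} adds an operation at a given time or removes one. The \emph{query} $\op{find-min}(\tau)$ returns the smallest key in the heap obtained by executing the timeline up to time $\tau$. The heap is \emph{partially retroactive} if queries must refer to the end of the timeline, and \emph{fully retroactive} if they may refer to any time.

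Let $m$ bound the number of updates and queries. Demaine, Iacono, and Langerman~\cite{DIL07} gave a partially retroactive heap with $\Oh(\log m)$ time per operation, but obtained only $\Oh(\sqrt m\log m)$ for full retroactivity. Demaine, Kaler, Liu, Sidford, and Yedidia~\cite{DKLSY15} improved the latter to $\Oh(\log^2 m)$ amortized time per update and $\Oh(\log^2 m\log\log m)$ time per query. It has remained open whether a fully retroactive heap can match the logarithmic cost of an ordinary one; see~\cite{CF25} for a recent statement of the question. In this paper we answer it in the negative.

A related data structure is the \emph{sync heap} of Berendsohn, Gorbachev, and Kozma~\cite{BGK26}. They distinguish operations that modify a heap from operations that observe it, and show that a deletion which reports nothing costs only $\Oh(\log k)$, where $k$ is the number of observations. Their algorithm summarizes the operations between two observations by unordered sets. Their lower bound reads a run of silent deletions followed by a \op{find-min} as a selection query. All deletions in a timeline are silent. Our upper bound uses their summaries, and our lower bound reads runs of deletions in a similar way.

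\paragraph{Warmup: observations at fixed times.}
Suppose that queries may refer only to $k$ times that are fixed in advance. The case $k=1$ is partial retroactivity. The block summaries of~\cite{BGK26}, arranged in a tree as in~\cite{DKLSY15}, give the following interpolation.\footnote{Throughout, keys and times are integers in $\{0,\dots,m^2\}$, keys are distinct, and no \op{delete-min} of the timeline meets an empty heap. We write $[n]=\{0,\dots,n-1\}$ and $\log x=\max\{1,\log_2 x\}$.}

\begin{theorem}[Fixed observation times]\label{thm:upper}
On a word RAM, a retroactive heap with $k$ fixed observation times can be maintained deterministically in $\Oh(\log m\log k)$ time per update and query. In particular, full retroactivity is possible in $\Oh(\log^2m)$ time.
\end{theorem}

The open question is whether the dependence on $k$ can be removed.

\paragraph{The lower bound.}
We work in the cell-probe model~\cite{Yao81}. Memory consists of $w$-bit cells with $w$-bit addresses, and only reads and writes are charged, so lower bounds carry over to the word RAM. The data structure may use randomness, but it must always answer correctly. Queries may write to memory. We say that the \emph{amortized update and query times} are $t_u$ and $t_q$ if every sequence of $U$ updates and $Q$ queries with $U+Q\le m$, started on the empty timeline, makes at most $Ut_u+Qt_q$ probes in expectation.

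\begin{theorem}[Full retroactivity]\label{thm:lower}
Every fully retroactive heap with cell size $w\le\log^{\Oh(1)}m$ and amortized update time $t_u\le\log^{\Oh(1)}m$ has amortized query time
\[
t_q=\Omega\!\left(\frac{\log^{3/2}m}{(\log\log m)^2}\right).
\]
\end{theorem}

Thus partial and full retroactivity have different complexities for heaps. To the best of our knowledge, no superlogarithmic lower bound was known for this problem. The proof also shows that $2^{\log^{0.7}m}$ fixed observation times already rule out $\Oh(\log m)$ time per operation.

We prove Theorem~\ref{thm:lower} by making the heap count points in the plane. The obstacle is that a counting query has two parameters, while $\op{find-min}(\tau)$ has one. The second parameter would naturally be a rank, but moving the selected rank by $r$ takes $r$ deletions, which is far too many for one query. We therefore share the deletions. We lay out many small grids along the timeline, so that the observation times trace one diagonal of each grid. A run of deletions at the start of the timeline then moves the diagonal in \emph{every} grid. Such a run is long compared to one grid, but much too short to give the data structure time to prepare all the grids for their new queries.

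\paragraph{Future work.}
The gap between the exponents $3/2$ and $2$ remains open, and our proof does not cover data structures that may return wrong answers. Our hard instance is a parity version of range counting, so closing the gap on this instance appears to require progress on that problem.

\paragraph{Further related work.}
The closest lower bound is that of Larsen, Weinstein, and Yu~\cite{LWY20}, who proved an $\widetilde\Omega(\log^{3/2}n)$ bound for two-dimensional range parity and for range selection, assuming worst-case update time. The analysis in \S\,\ref{sec:lower} follows their method. In particular, the ideas of combining cell sampling with a low-degree polynomial and of taking the parity of a large batch of queries are theirs. That method builds on the chronogram technique~\cite{FS89}, on cell sampling~\cite{PTW10,Lar12}, and on P\u{a}tra\c{s}cu's butterfly instances~\cite{Pat11}. We give the argument in full, because we need amortized bounds and because only a small fraction of the counting queries is available at any one moment. Amortized superlogarithmic bounds for weighted counting were shown in~\cite{WY16}, and counting was reduced to selection by padding in~\cite{JL11,LWY20}. Our contribution is the encoding by shared deletions, together with an operation sequence that makes it hard in the amortized sense.

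For other problems, polynomial gaps related to retroactivity are known under fine-grained hypotheses~\cite{CDG18,CDHL22}. Castro and de Freitas~\cite{CF25} beat the $\log^2m$ bound for heaps whose deleted keys form a monotone sequence. Theorem~\ref{thm:lower} shows that some such restriction is needed to reach logarithmic time.

\section{Observations at Fixed Times}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Suppose that a sequence $\seq$ is executed on a heap that initially holds the set $X$, where a deletion on an empty heap does nothing. Following~\cite{BGK26}, let $\del(X,\seq)$ be the set of deleted elements and $\rem(X,\seq)$ the set of remaining ones. We use two known results.

\begin{lemma}[Block summary~{\cite[\S\,3]{BGK26}}]\label{lem:block}
If $\seq$ contains $\delta$ deletions and all of them succeed when $\seq$ is executed from $X$, then $\del(X,\seq)$ consists of the $\delta$ smallest elements of $X\cup\del(\varnothing,\seq)$.
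\end{lemma}

\begin{lemma}[Partial retroactivity~\cite{DIL07}]\label{lem:partial}
An update to a timeline changes the final contents of the heap by at most one element. A deterministic data structure processes the update and identifies this change in $\Oh(\log m)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The observation times cut the timeline into blocks. Take a balanced binary tree with the blocks as leaves. For a node $v$, let $\seq_v$ be the concatenation of its blocks. We maintain the number $\delta_v$ of deletions in $\seq_v$ and the sets $\del_v=\del(\varnothing,\seq_v)$ and $\rem_v=\rem(\varnothing,\seq_v)$, using Lemma~\ref{lem:partial}. To avoid deletions on an empty heap, we accompany each deletion of $\seq_v$ by a dummy element that is larger than all keys and is inserted at the start of $\seq_v$. We store each $\del_v$ and $\rem_v$ in a binary trie over the key range, with subtree counts. An update affects $\Oh(\log k)$ nodes and changes $\Oh(1)$ elements at each of them, so it takes $\Oh(\log m\log k)$ time.

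For a query, write the relevant prefix of the timeline as $\seq_{v_1}\cdots\seq_{v_r}$ with $r=\Oh(\log k)$. For a key $z$, let $N_j$ be the number of keys at most $z$ in the heap after $\seq_{v_j}$. Then $N_0=0$, and Lemma~\ref{lem:block} gives
\[
N_j=|\rem_{v_j}\cap[0,z]|+\max\bigl\{0,\ N_{j-1}+|\del_{v_j}\cap[0,z]|-\delta_{v_j}\bigr\}.
\]
The answer is the least $z$ with $N_r>0$. We find it bit by bit, descending in all $2r$ tries at once. Each of the $\Oh(\log m)$ steps takes $\Oh(r)$ time. For full retroactivity, let every integer time be an observation time and create tree nodes on demand.
\end{proof}

\section{Counting with Silent Deletions}\label{sec:count}

We now describe a timeline on which \op{find-min} counts points. Fix integers $R,I\ge2$ and $G>P\ge1$. There are $I$ \emph{grids}, numbered by $a\in[I]$. Each grid holds exactly $P$ \emph{pebbles} at positions $(x,y)\in\{0,\dots,R\}\times\{0,\dots,2R\}$, and several pebbles may share a position. We call $x$ the column of a pebble and $\rho=3Ra+y$ its \emph{global row}. If it is the $j$-th pebble of its grid, its key is $G\rho+j/(P+1)$. (Multiplying all keys by $P+1$ makes them integers.)

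For a \emph{shift} $s\in[R]$, the timeline is as follows.
\begin{enumerate}
\item Insert the \emph{fillers}, which have the keys $0,1,\dots,4RIG-1$.
\item Perform $sG$ deletions.
\item For $a=0,\dots,I-1$ in turn:
\begin{enumerate}
\item For $x=0,\dots,3R-1$, insert the pebbles in column $x$ of grid $a$ and then perform $G$ deletions. Let $\tau_{a,x}$ be the time just after these deletions.
\item Perform $P$ \emph{extra} deletions.
\end{enumerate}
\end{enumerate}
We reserve $RG$ time stamps for step~2, and one time stamp per pebble in each column of its grid. Then the times $\tau_{a,x}$ never change, moving a pebble takes two updates, and changing the shift by one takes $G$ updates. There are more fillers than deletions, so the heap is never empty.

\begin{lemma}\label{lem:count}
Let $a\in[I]$ and $x\in[R]$, and put $\rho=3Ra+x+s$. Let $\nu$ be the number of pebbles of grid $a$ at positions $(x',y')$ with $x'\le x$ and $y'\le x+s$. Then
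\[
\op{find-min}(\tau_{a,x})=G(\rho+1)-\nu.
\]
\end{lemma}

\begin{proof}
Let $z=G(\rho+1)-\nu$, and call an element \emph{small} if its key is less than $z$. Since $0\le\nu<G$, we have $G\rho+1\le z\le G(\rho+1)$. Hence $z$ is a filler, and a pebble is small exactly when its global row is at most $\rho$. The small elements inserted before $\tau_{a,x}$ are therefore $z$ fillers, all $aP$ pebbles of the earlier grids, and $\nu$ pebbles of grid $a$. Their number is $\delta=G(\rho+1)+aP$, which is also the number of deletions before $\tau_{a,x}$.

We claim that for each $j\le\delta$, at least $j$ small elements are inserted before the $j$-th deletion. The last $G$ deletions come after all $\delta$ small insertions, so the claim holds for them. Consider an earlier deletion, and let $a'\le a$ be the number of grids whose extra deletions have begun. Then $j\le G\rho+a'P$, while at least $z+a'P$ small elements have been inserted. This proves the claim.

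It follows that each of the $\delta$ deletions finds a small element in the heap, and so removes one. At time $\tau_{a,x}$ no small element is left, and $z$ is still present.
\end{proof}

\paragraph{Example.}
Let $G=3$, and let grid $0$ have pebbles at $(0,1)$ and $(1,0)$, with keys $3\frac13$ and $\frac23$. The table shows how three deletions at the start of the timeline change both observations.
\[
\begin{array}{c|c|c|c|c}
s & x & \text{Keys deleted in column } x & \nu & \op{find-min}(\tau_{0,x})\\ \hline
0&0& 0,\ 1,\ 2 &0&3\\
0&1& \frac23,\ 3,\ 3\frac13 &2&4\\
1&0& 3,\ 3\frac13,\ 4 &1&5\\
1&1& \frac23,\ 5,\ 6 &2&7
\end{array}
\]

\paragraph{From pebbles to bits.}
A \emph{rectangle} of grid $a$ is a set $\{a\}\times[x_1,x_2)\times[y_1,y_2)$ with integers $0\le x_1<x_2\le R$ and $0\le y_1<y_2\le R$. Suppose that each grid has a fixed family of $P/8$ rectangles, each of which carries one bit. For a \emph{point} $q=(a,x,y)\in[I]\times[R]\times[R]$, let $F(q)$ be the sum modulo $2$ of the bits of the rectangles that contain $q$. We call $(y-x)\bmod R$ the shift of $q$.

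\begin{lemma}\label{lem:bits}
The bits can be represented by pebbles so that changing one bit takes at most $16$ updates. Whenever the timeline has the shift of the point $q=(a,x,y)$, the answer to $\op{find-min}(\tau_{a,x})$ determines $F(q)$.
\end{lemma}

\begin{proof}
Give each rectangle eight pebbles. If its bit is $0$, place all of them at $(0,0)$. They then contribute $8$ to $\nu$. If its bit is $1$, place them at $\{x_1,x_2\}\times\{y_1,y_2,y_1+R,y_2+R\}$. Their contribution to $\nu$ is then odd exactly when $x\in[x_1,x_2)$ and $x+s\in[y_1,y_2)\cup[y_1+R,y_2+R)$. Since $0\le x+s<2R$ and $x+s\equiv y\pmod R$, this says that the rectangle contains $q$. Thus $\nu\equiv F(q)\pmod 2$, and Lemma~\ref{lem:count} recovers $\nu$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Apart from the Markov and Chernoff inequalities, we need one known result. Let $\mathrm{NOR}\colon\{0,1\}^n\to\{0,1\}$ be the function that is $1$ only at the all-zero vector.

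\begin{lemma}[Approximate degree~\cite{BCWZ99}]\label{lem:nor}
For every $n\ge1$ and $0<\varepsilon\le1/3$, there is a real multilinear polynomial $\psi$ of degree $\Oh(\sqrt{n\log(1/\varepsilon)})$ such that $|\psi(e)-\mathrm{NOR}(e)|\le\varepsilon$ for all $e\in\{0,1\}^n$.
\end{lemma}

\paragraph{Parameters.}
Let $\lambda=\log m$ and $t=t_q+1$. Fix an integer constant $c\ge2$ with $w\le\lambda^c$ and $1\le t_u\le\lambda^c$. We may assume that $t\le\lambda^c$, as otherwise we are done, and that $m$ is sufficiently large. Put
\[
h=\lceil\lambda^{3c+4}\rceil,\qquad B=(15h)^2,\qquad R=B^{2\ell},\qquad I=R^3,\qquad G=R^2,
\]
where $\ell$ is the largest integer for which $R^7\le m$. Then $\log B=\Theta(\log\lambda)$ and $\ell\log B=\Theta(\lambda)$. For $0\le i\le\ell$, let
\[
d_i=\ell+i\qquad\text{and}\qquad K_i=I B^{d_i}=B^iK_0.
\]

We view numbers in $[R]$ as strings of $2\ell$ digits in base $B$, most significant digit first. For $1\le i\le\ell$, the rectangles of \emph{level} $i$ are indexed by the triples $(a,\alpha,\beta)$, where $a\in[I]$ and $\alpha,\beta$ are nonempty digit strings with $|\alpha|+|\beta|=d_i+1$. This rectangle consists of the points $(a,x,y)$ such that $\alpha$ is a prefix of $x$ and $\beta$ is a prefix of $y$. Level $i$ has $d_iBK_i$ rectangles. The number of pebbles per grid is $P=8\sum_i d_iB^{d_i+1}\le32\ell BR<G$, so \S\,\ref{sec:count} applies. All keys and times are $\Oh(R^8)$, and hence at most $m^2$.

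\paragraph{The hard sequence.}
We define random \emph{phases} recursively.
\begin{itemize}
\item A phase of level $0$, also called a \emph{sweep}, has one \emph{stage} for each shift $s=0,\dots,R-1$. In stage $s$ the timeline has shift $s$, and we make $J$ queries $\op{find-min}(\tau_{a,x})$ with independent uniform $(a,x)\in[I]\times[R]$. Between stages we raise the shift, and at the end we reset it to $0$.
\item A phase of level $i\ge1$ first redraws all bits of level $i$ independently and uniformly. It then runs $B$ phases of level $i-1$.
\end{itemize}
The hard sequence builds the timeline with shift $0$ and all bits $0$, and then runs $R^2$ phases of level $\ell$. We set $J=\lceil t_u\lambda^2BK_0/R\rceil$.

There are $N=R^2B^\ell$ sweeps, and $NK_0=R^6$. Building the timeline takes at most $9R^6$ updates. The sweeps take at most $2RGN\le2R^6$ updates in total. The redraws of level $i$ take at most $(N/B^i)\cdot16d_iBK_i\le32\ell BR^6$ updates. Altogether there are $U\le\lambda^2BR^6$ updates. The number of queries is $Q=NRJ$, so $t_uU\le Q\le2t_u\lambda^2BR^6$. In particular, $U+Q\le R^7\le m$.

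The expected total number of probes is thus at most $Ut_u+Qt_q\le Qt$. We fix the random bits of the data structure so that this bound still holds in expectation over the hard sequence. From now on the data structure is deterministic. We record two consequences of the bound.
\begin{enumerate}
\item[(A)] A uniformly random query of the sequence makes at most $t$ probes in expectation.
\item[(B)] For $0\le i\le\ell$, a uniformly random phase of level $i$ makes at most $Qt/(N/B^i)\le2\lambda^{2c+2}BK_i$ probes in expectation.
\end{enumerate}

\paragraph{Choosing an epoch.}
Pick a uniformly random sweep $\sigma$ and a uniformly random index $j^*\in\{1,\dots,J\}$. For $s\in[R]$, let $M_s$ be the memory just before query number $j^*$ in stage $s$ of $\sigma$. To \emph{evaluate} a point $q=(a,x,y)$ of shift $s$ means to run $\op{find-min}(\tau_{a,x})$ on $M_s$ and then discard its writes. By Lemma~\ref{lem:bits}, this yields $F(q)$ for the bits that are current during $\sigma$.

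Let $C(q)$ be the number of probes in this evaluation. If $q$ is uniform, then $s$ is uniform, and $(a,x)$ is uniform and independent of $s$ and $M_s$. The same is true of the query that the sequence actually makes at that moment. So (A) gives $\E[C(q)]\le t$.

Let $\Phi_i$ be the phase of level $i$ that contains $\sigma$. It is uniformly distributed among the phases of its level. For $1\le i\le\ell$, \emph{epoch} $i$ lasts from the start of $\Phi_i$ to the start of $\Phi_{i-1}$. Let $C_i(q)$ count the probes of the evaluation that go to cells whose last write before $M_s$ was in epoch $i$. The epochs are disjoint, so some $i$ satisfies
\begin{equation}\label{eq:epoch}
\E[C(q)]\le t\qquad\text{and}\qquad\E[C_i(q)]\le t/\ell
\end{equation}
for uniform $q$. Fix this $i$, and write $d=d_i$ and $K=K_i$.

Let $X$ be the vector of level-$i$ bits drawn at the start of $\Phi_i$. Let $Z$ consist of $\sigma$, $j^*$, and all other random choices of the hard sequence. Then $X$ is uniform and independent of $Z$. The plan is to show that a short message about $X$ gives almost no advantage in guessing the parity of a batch of points, whereas a fast data structure would give a larger advantage.

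\paragraph{Batches.}
A \emph{switch} is a triple $(a,\alpha',\beta')$ with $a\in[I]$ and possibly empty digit strings satisfying $|\alpha'|+|\beta'|=d-1$. There are $dK/B$ switches. Appending one digit to $\alpha'$ and one to $\beta'$ gives a $B\times B$ block of level-$i$ rectangles, and these blocks partition level $i$.

Choose an independent uniform permutation $\pi_{a,\alpha',\beta'}$ of $[B]$ for each switch. For every $a\in[I]$ and every digit string $x_1\cdots x_d$, define
\[
y_j=\pi_{a,\ x_1\cdots x_{d-j},\ y_1\cdots y_{j-1}}(x_{d-j+1})\qquad\text{for } j=1,\dots,d.
\]
Extend both strings to length $2\ell$ by independent uniform digits. The resulting $K$ points $(a,x,y)$ form the \emph{batch}, which is independent of $X$ and $Z$. For fixed $a$ and $x_1\cdots x_d$, each $y_j$ comes from a different switch and is uniform given the earlier digits. Hence a uniformly random member of the batch is a uniform point.

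A point of the batch lies in exactly $d$ rectangles of level $i$, namely $(a,x_1\cdots x_{d-j+1},y_1\cdots y_j)$ for $j=1,\dots,d$. By induction on $j$, the map
\[
x_1\cdots x_d\ \longmapsto\ (x_1\cdots x_{d-j+1},\ y_1\cdots y_{j-1})
\]
is a bijection on strings of $d$ digits: each step replaces one digit by its image under a permutation that depends only on the other digits. So every switch is used exactly once with each input digit. Consequently, level $i$ contributes $\langle v,X\rangle$ modulo $2$ to the sum of $F(q)$ over the batch, where the vector $v$ has the permutation matrix of each switch in the block of that switch. Note that $v$ determines the permutations. Put $\chi=(-1)^{\langle v,X\rangle}$.

\begin{lemma}\label{lem:message}
Let $\mu$ be a function of $X$ that takes at most $2^{2hK}$ values, and let $g$ be a function with values in $[-1,1]$. Then
\[
\E\bigl[g(\mu(X),v)\,\chi\bigr]\le2^KB^{-dK/4}.
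\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{2h}$ be independent copies of $v$. We first bound the probability that they sum to zero modulo $2$. Consider one switch. If its $2h$ permutation matrices sum to zero, then in each of the $B$ rows the $2h$ chosen columns can be split into equal pairs. A row has at most $(2h)^h$ pairings, and at most $B^h$ choices of columns for each pairing. Since $B!\ge(B/\mathrm e)^B$, the probability for this switch is at most
\[
\frac{(2hB)^{hB}}{(B/\mathrm e)^{2hB}}=\Bigl(\frac{2\mathrm e^2h}{B}\Bigr)^{hB}\le B^{-hB/2}.
\]
The $dK/B$ switches are independent, so $\Pr[v_1+\dots+v_{2h}=0]\le B^{-hdK/2}$.

For a value $u$ of $\mu$, let $f_u(X)=\E_v[g(u,v)(-1)^{\langle v,X\rangle}]$. Expand the $2h$-th power of $f_u$ and average over $X$. Only the terms with $v_1+\dots+v_{2h}=0$ survive, so $\E_X[f_u(X)^{2h}]\le B^{-hdK/2}$. By Jensen's inequality,
\[
\E_X\bigl[f_{\mu(X)}(X)\bigr]\le\Bigl(\sum_u\E_X\bigl[f_u(X)^{2h}\bigr]\Bigr)^{1/(2h)}\le2^KB^{-dK/4}.\qedhere
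\]
\end{proof}

\paragraph{The message.}
Let $\Mold$ and $\Mnew$ be the memory at the start and at the end of epoch $i$. They agree outside the set $W$ of cells written in that epoch, and $\Mold$ is determined by $Z$. The \emph{log} is the list of all writes, with addresses and contents, from the start of $\Phi_{i-1}$ to the end of $\sigma$. It also records the $R$ positions in this list at which the memories $M_s$ occur. Each $M_s$ is obtained from $\Mnew$ by applying a prefix of the log.

Let $\mathcal G$ be the event that $\Phi_i$ makes at most $16\lambda^{2c+2}BK$ probes and $\Phi_{i-1}$ makes at most $16\lambda^{2c+2}K$ probes. This event depends only on $X$ and $Z$. By (B), the identity $BK_{i-1}=K$, and Markov's inequality, $\Pr[\mathcal G]\ge3/4$.

Draw two independent sets $A_1,A_2$ of addresses, each of which contains every address independently with probability $1/B$. Let $L=\lambda^{2c+3}K$, and let $\mathcal E$ be the event that $\mathcal G$ holds and $|W\cap A_1|>L$ or $|W\cap A_2|>L$. For fixed $X$ and $Z$ satisfying $\mathcal G$, both sizes are binomial with mean at most $L/6$. The Chernoff bound gives
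\begin{equation}\label{eq:tail}
\Pr[\mathcal E]\le2\cdot2^{-L}.
\end{equation}

If $\mathcal G$ fails or $\mathcal E$ occurs, the \emph{message} is a special symbol $\bot$. Otherwise it consists of the log and of the addresses and $\Mnew$-contents of the cells in $W\cap(A_1\cup A_2)$. Since $R\le K$, it has $\Oh(Lw+K\lambda)=\Oh(\lambda^{3c+3}K)$ bits. So there are at most $2^{2hK}$ messages. The message does not depend on the batch. Unless it is $\bot$, it determines, together with $Z,A_1,A_2$, the contents of $\Mnew$ on all of $A_1\cup A_2$.

\paragraph{Simulating the batch.}
Let $M'$ be the memory that agrees with $\Mnew$ on $A_1$ and with $\Mold$ elsewhere. We evaluate all points of the batch, using $M'$ in place of $\Mnew$ underneath the log. Let $T=\lceil8Kt\rceil$. The simulation \emph{aborts} if it makes more than $T$ probes in total, or if some query fails to return a key.

Otherwise, we decode the returned keys as in Lemma~\ref{lem:bits}, add the resulting parities, and subtract the contribution of all levels other than $i$, which is known from $Z$. This gives a guess $\chi'\in\{-1,1\}$ for $\chi$. Let $S$ be the set of cells whose contents the simulation took from $M'$, so that $|S|\le T$. For $u\in S$, let $e_u=1$ if $M'(u)\ne\Mnew(u)$, and $e_u=0$ otherwise. Pad $e$ with zeros to length $T$. If $e=0$, then the simulation coincides with the true evaluations, and $\chi'=\chi$.

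\begin{lemma}\label{lem:exact}
Let $\varepsilon=\frac18B^{-T/\ell}$. With probability at least $4\varepsilon$, the event $\mathcal G$ holds, the simulation does not abort, and $e=0$.
\end{lemma}

\begin{proof}
A random member of the batch is a uniform point, so \eqref{eq:epoch} bounds the expected sums of $C(q)$ and $C_i(q)$ over the batch by $Kt$ and $Kt/\ell$. By Markov's inequality, these sums exceed $T$ and $T/\ell$, respectively, with probability at most $1/8$ each. So with probability at least $1/2$, neither does and $\mathcal G$ holds.

This event is independent of $A_1$. When it occurs, the true evaluations take the contents of at most $T/\ell$ cells of $W$ from $\Mnew$. All of these cells lie in $A_1$ with probability at least $B^{-T/\ell}$. In that case $M'$ agrees with $\Mnew$ wherever the true evaluations consult it. The simulation then reproduces them, does not abort, and has $e=0$.
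\end{proof}

The message does not tell us whether $e=0$. As in~\cite{LWY20}, we replace this test by a low-degree polynomial, which can be estimated from the second sample.

\begin{lemma}\label{lem:estimate}
There are a number $\Gamma$ with $\log\Gamma=\Oh\bigl(T(\log B)^{3/2}/\sqrt\ell\bigr)$ and a random variable $\Psi$ with $|\Psi|\le\Gamma$ such that $\E[\Psi\chi]\ge3\varepsilon$. Moreover, $\Psi\cdot\mathbf 1[\neg\mathcal E]$ is a function of the message, the batch, $Z$, $A_1$, and $A_2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:nor} with $n=T$ and the $\varepsilon$ of Lemma~\ref{lem:exact}. We obtain a polynomial $\psi(e)=\sum_Y\psi_Y\prod_{u\in Y}e_u$ of degree at most $r$, for some integer $r=\Theta(T\sqrt{\log B/\ell})$. For large $m$ we have $T/\ell\le r\le T$. Thus $\psi$ has at most $(\mathrm eT/r)^r\le B^r$ monomials. Since $|\psi|\le2$ on $\{0,1\}^T$, M\"obius inversion gives $|\psi_Y|\le2^{r+1}$.

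Set $\Psi=0$ if $\mathcal G$ fails or the simulation aborts. Otherwise, let
\[
\Psi=\chi'\sum_{Y\subseteq S}\psi_Y\prod_{u\in Y}\bigl(B\cdot\mathbf 1[u\in A_2]\cdot e_u\bigr).
\]
Then $|\Psi|\le\Gamma:=2(2B^2)^r$, and $\log\Gamma=\Oh(r\log B)$ as claimed. If the message is $\bot$, then $\Psi\cdot\mathbf 1[\neg\mathcal E]=0$. Otherwise, the message allows us to run the simulation and to compute $e_u$ for every $u\in S\cap A_2$, which is all that $\Psi$ requires.

The set $A_2$ is independent of everything else in the definition of $\Psi$. Hence, if $\mathcal G$ holds and the simulation does not abort, the average of $\Psi\chi$ over $A_2$ is $\chi'\chi\,\psi(e)$. This is at least $\mathrm{NOR}(e)-\varepsilon$, because $\chi'=\chi$ when $e=0$. Lemma~\ref{lem:exact} now gives $\E[\Psi\chi]\ge4\varepsilon-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Condition on $Z$, $A_1$, $A_2$, and the digits used to extend the points of the batch. Then $X$ and $v$ are still independent and have their original distributions. The message is a function of $X$, and $\Psi\cdot\mathbf 1[\neg\mathcal E]/\Gamma$ is a function of the message and $v$ with values in $[-1,1]$. We apply Lemma~\ref{lem:message} and then average over the conditioning. Together with Lemma~\ref{lem:estimate} and \eqref{eq:tail}, this gives
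\[
\frac{3\varepsilon}{\Gamma}\le\frac{\E[\Psi\chi]}{\Gamma}\le2^KB^{-dK/4}+2\cdot2^{-L}\le2^{-\Omega(K\lambda)}.
\]
The last step uses $d\log B\ge\ell\log B=\Omega(\lambda)$ and $L\ge K\lambda$. Taking logarithms,
\[
K\lambda=\Oh\bigl(\log\Gamma+\log(1/\varepsilon)\bigr)=\Oh\!\left(\frac{Kt(\log B)^{3/2}}{\sqrt\ell}\right).
\]
Since $\log B=\Theta(\log\lambda)$ and $\ell=\Theta(\lambda/\log\lambda)$, we conclude that $t_q+1=t=\Omega\bigl(\lambda^{3/2}/(\log\lambda)^2\bigr)$.
\end{proof}

The hard sequence observes the heap only at the $IR\le m$ times $\tau_{a,x}$, which are known in advance. We can therefore run the same proof with $k=\lfloor2^{\log^{0.7}m}\rfloor$ in place of $m$, since $w$ and $t_u$ remain polylogarithmic in $k$. With just $k$ fixed observation times, it gives $t_q=\Omega(\log^{1.05}m/(\log\log m)^2)=\omega(\log m)$, as stated in \S\,\ref{sec:intro}.

\end{document}
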